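\documentclass{article}
\usepackage{times}
\usepackage{a4}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\new}{\mathbf{new}\;}
\newcommand{\nul}{\mathsf{null}}
\newcommand{\fld}[1]{\mathsf{#1}}
\newcommand{\fact}[1]{\langle #1\rangle}
\newcommand{\entry}[3]{#1\xrightarrow{\,#2\,}#3}
\newcommand{\lo}{\mathit{lo}}
\newcommand{\Sig}{\mathit{Sig}}
\newcommand{\Tst}{\mathit{Tst}}
\newcommand{\qin}{q_{\mathrm{in}}}
\newcommand{\qfin}{q_{\mathrm{fin}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\PSPACE}{\mathrm{PSPACE}}
\newcommand{\NP}{\mathrm{NP}}
\DeclareMathOperator{\pre}{pre}
\DeclareMathOperator{\post}{post}
\DeclareMathOperator{\out}{out}
\DeclareMathOperator{\tst}{tst}
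\DeclareMathOperator{\Cl}{Cl}

\begin{document}

\title{\bf\Large Undecidability of Precise Points-to Analysis\\ for Flow-Insensitive Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Andersen's pointer analysis treats a program as a set of assignments
that may be executed in any order and any number of times. It is an
\emph{incomplete} abstract interpretation of this
\emph{flow-insensitive} semantics. Horwitz showed that the precise
answer is $\NP$-hard to compute when statements may contain arbitrarily
many dereferences, and it has remained open whether the precise answer
is computable at all when memory is allocated dynamically. This paper
shows that it is not. Precise flow-insensitive points-to analysis is
undecidable already for the statements $x:=\mathbf{new}$, $x:=y$,
$x:=y.f$ and $x.f:=y$ over a fixed set of fields. Without dynamic
allocation it is $\PSPACE$-complete. Both results come from one
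construction, which forces the past of a single pointer value to follow
a prescribed control-flow graph. It follows that no effective,
terminating refinement of the points-to domain is complete for all
programs.
\end{abstract}

\section{Introduction}

A points-to analysis determines which objects a variable may refer to.
A \emph{flow-sensitive} analysis considers the paths of the control-flow
graph. A \emph{flow-insensitive} analysis discards this graph and
considers all finite sequences of statements of the program. In either
case an analysis is \emph{precise} when it reports a fact only if one of
the sequences it considers really produces that fact.

Precise flow-sensitive analysis is well understood. It is undecidable
with dynamic allocation \cite{lan92,ram94,cha03} and $\PSPACE$-complete
without it \cite{lan92,md00}. This is one reason for the wide use of
flow-insensitive algorithms, such as those of Andersen \cite{and94} and
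Steensgaard \cite{ste96}. These algorithms are not precise, however,
even with respect to the flow-insensitive semantics, and the cost of
precision there has not been determined.

Horwitz \cite{hor97} proved that the precise flow-insensitive problem is
$\NP$-hard, using scalar variables and statements with an unbounded
number of dereferences. Chakaravarthy \cite{cha03} gave a polynomial
algorithm for well-typed scalar variables without dynamic allocation.
Blackshear et al.\ \cite{bcss11} gave a search procedure that is precise
for finite memory, and methods for bounding the imprecision of
Andersen's analysis when memory is dynamic. The closest result to ours
is due to Rinetzky et al.\ \cite{rrsy08}. They consider \emph{partially}
flow-sensitive analyses, in which short blocks of reads and writes are
guaranteed to run in order, and show that a very small amount of such
ordering gives the full hardness of the flow-sensitive problem.

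Two questions remain when no ordering at all is guaranteed. The first,
recorded as open in \cite{cha03,bcss11}, is whether the problem is
decidable with dynamic allocation. The second is its complexity without
dynamic allocation, where, to our knowledge, nothing has been known
between $\NP$-hardness and the obvious $\PSPACE$ bound. This paper
answers both for languages whose objects have fields, such as C and
Java:
\begin{itemize}
\item[(i)] with dynamic allocation, the problem is undecidable;
\item[(ii)] without dynamic allocation, it is $\PSPACE$-complete;
\item[(iii)] both lower bounds hold with at most one dereference per
statement and a fixed set of fields.
\end{itemize}
Our reductions use several fields. They do not settle the special case
of scalar cells, each of which holds a single pointer.

\paragraph*{The Scenario.}
Andersen's analysis abstracts a set of stores to the set of points-to
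facts that hold in at least one of them. It therefore forgets which
facts hold \emph{together}.

\begin{example}\label{ex:swap}
Consider the following set of statements:
\[
\begin{array}{llll}
U:=\new u, \quad & a:=U, \quad & a:=b, \quad & a.f:=b,\\
D:=\new d, & b:=D, & b:=a, & z:=D.f.
\end{array}
\]
Each of $a$ and $b$ can point to an object of site $u$ and to an object
of site $d$. Andersen's analysis concludes that $z$ may point to an
object of site $u$. For this to happen, $a$ must point to a $d$-object
while $b$ points to a $u$-object. This condition is false initially, and
it is false after each of the four assignments to $a$ or $b$. So the
reported fact is spurious. The two values would have to exchange places,
and there is no room for one to pass the other.
\hfill$\Box$
\end{example}

\paragraph*{Complete Shells and the Past.}
A related work is the study by Giacobazzi and Ranzato \cite{gr06} of
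states as an abstraction of traces. They identify what an incomplete
domain lacks by computing its \emph{complete shell} \cite{grs00}, that
is, by closing it under the inverses of the concrete operations. For the
next-time operator, the missing information is the past of a state, and
nothing is missing exactly when every state has a single predecessor.

Points-to facts admit a similar backward reading. The complete shell of
the points-to domain is generated by the inverse images of facts along
sequences of statements. These sets are complicated, but along any run a
pointer value has a single predecessor at each step, so its past is one
path through the store. We design programs in which this path is forced
to carry an execution of a given controller. The value travels back and
forth along a line of locations, a long version of
Example~\ref{ex:swap}. Values cannot pass each other on the line, so
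each traversal destroys the stale values that could disturb the
simulation.

The observation that tokens cannot be exchanged on a path is familiar
from pebble motion problems \cite{kms84}. The plan of simulating control
flow through the store is also that of \cite{rrsy08}, and Post's
correspondence problem was used for flow-sensitive aliasing in
\cite{ram94}. What is new here is a way to enforce an order of execution
when every statement is available at every moment.

\paragraph*{Main Results.}
Section~\ref{sec:control} gives the construction, and
Section~\ref{sec:complexity} derives (i)--(iii) from it
(Theorems~\ref{thm:static} and~\ref{thm:dynamic}).
Section~\ref{sec:complete} draws three consequences:
\begin{itemize}
\item[(1)] The precise flow-insensitive and flow-sensitive problems
reduce to each other.
\item[(2)] It is undecidable whether Andersen's analysis is precise on a
given program. Without dynamic allocation this question is
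$\PSPACE$-complete.
\item[(3)] With dynamic allocation, every effective, terminating
refinement of the points-to domain is incomplete for some program.
\end{itemize}
Our programs have no procedures. The source of undecidability is thus
different from that in Reps's theorem \cite{rep00}, which depends on the
matching of calls and returns.

\section{Abstract interpretation and pointer analysis}

\subsection{Programs and runs}

A \emph{program} is a finite set of statements of the forms
\[
x:=\new h,\qquad x:=y,\qquad x:=y.f,\qquad x.f:=y,
\]
where $x,y$ are variables, $f$ is a field and $h$ is an allocation
\emph{site}. Every object has a site. A \emph{location} is a variable or
a field of an object. A \emph{store} records which objects have been
allocated and gives each location an object or $\nul$. In the initial
store $\sigma_0$ nothing is allocated and every location is $\nul$. We
say that a location \emph{has site $h$} when it holds an object of site
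$h$.

We consider two semantics of allocation.
\begin{itemize}
\item[--] In the \emph{dynamic} semantics, $\new h$ returns a fresh
object of site $h$, whose fields are $\nul$.
\item[--] In the \emph{static} semantics, there is one object for each
site, and $\new h$ returns it. This models C without heap allocation:
$h$ is a global structure and $\new h$ is its address.
\end{itemize}
The other statements have their usual meaning. A statement that would
dereference $\nul$ cannot be executed. Treating it as a no-op would give
the same reachable stores.

A \emph{run} is a finite sequence of statements of the program, in any
order and with repetitions, that can be executed from $\sigma_0$.
\emph{Time} $\tau$ refers to the store after $\tau$ statements, and
\emph{step} $\tau$ leads from time $\tau-1$ to time $\tau$.

The \emph{fact} $\fact{x,h}$ is the set of stores in which $x$ has site
$h$. The fact $\fact{h,f,h'}$ is the set of stores in which the field
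$f$ of some object of site $h$ has site $h'$. A fact is
\emph{realizable} if some run ends in it.

\begin{definition}
The \emph{precise flow-insensitive points-to problem} asks, given a
program, a variable $x$ and a site $h$, whether $\fact{x,h}$ is
realizable. \hfill$\Box$
\end{definition}

\subsection{Complete abstract domains}

As in \cite{cc79,gr06}, an abstract domain of a powerset lattice is
given by a closure operator $\rho$, which we identify with its family of
fixpoints. This family is closed under intersections. We write
$\Cl^\cap(\mathcal X)$ for the closure of a family $\mathcal X$ under
intersections, and $\neg X$ for the complement of $X$. A domain
\emph{refines} another if it contains it.

The domain $\rho$ is \emph{complete} for a monotone map $g$ if
$\rho\circ g=\rho\circ g\circ\rho$. In that case the least fixpoint of
$\rho\circ g$ is the image under $\rho$ of the least fixpoint of $g$
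\cite{cc79}. The \emph{complete shell} of $\rho$ for a set of maps is
the smallest refinement of $\rho$ that is complete for all of them.

\begin{theorem}[Giacobazzi et al.\ \cite{grs00}]\label{thm:shell}
Let $G$ be a set of maps that preserve arbitrary unions. The complete
shell of $\rho$ for $G$ exists. It is the smallest family that contains
$\rho$ and is closed under intersections and under the right adjoints of
the maps in $G$.
\end{theorem}

\subsection{The points-to abstraction}

For a sequence $w$ of statements, let $\post_w$ and $\pre_w$ be the
direct and inverse image under the execution of $w$. The
\emph{points-to domain} is
\[
\rho_{\mathrm{pt}}=\Cl^\cap(\{\neg F \mid F \text{ is a fact}\}).
\]
It retains, from a set of stores, exactly which facts the set meets.
Andersen's analysis is a sound analysis on this domain. It computes, in
polynomial time (see \cite{mp21} for sharp bounds), the least set of
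facts closed under these rules:
\[
\begin{array}{ll}
x:=\new h & \text{gives } \fact{x,h};\\
x:=y & \text{gives } \fact{x,h} \text{ from } \fact{y,h};\\
x:=y.f & \text{gives } \fact{x,h'} \text{ from } \fact{y,h}
 \text{ and } \fact{h,f,h'};\\
x.f:=y & \text{gives } \fact{h,f,h'} \text{ from } \fact{x,h}
 \text{ and } \fact{y,h'}.
\end{array}
\]

\begin{lemma}\label{lem:shell}
The complete shell of $\rho_{\mathrm{pt}}$ for the statements of a
program $\Pi$ is
$\Cl^\cap(\{\neg\pre_w(F)\mid w\in\Pi^*,\ F\text{ is a fact}\})$.
\end{lemma}
\begin{proof}
For a statement $s$, the right adjoint of $\post_s$ is
$Y\mapsto\neg\pre_s(\neg Y)$. It preserves intersections and maps
$\neg\pre_w(F)$ to $\neg\pre_{sw}(F)$. Now apply
Theorem~\ref{thm:shell}.
\end{proof}

A fact $F$ is realizable exactly when $\sigma_0\in\pre_w(F)$ for some
$w$. So what the points-to domain lacks is the past of its facts. The
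next section shows how much can be encoded in that past.

\section{Control flow from the past of a value}\label{sec:control}

Everything in this section holds in both semantics.

\subsection{Constants and tables}

Some sites will be designated as \emph{constants}. A constant $h$ comes
with a variable $\overline h$ and the statement $\overline h:=\new h$.
No other statement assigns $\overline h$ or allocates at $h$. In the
dynamic semantics this statement can be repeated, so there may be many
objects of site $h$. We write $[h,f]$ for the field $f$ of the object
\emph{currently} held by $\overline h$, and regard $[h,f]$ as $\nul$
while $\overline h$ is $\nul$.

For constants $h$ and $h'$, the \emph{entry} $\entry{h}{f}{h'}$ is the
statement $\overline h.f:=\overline{h'}$. A \emph{table field} is a
field that is written only by entries.

\begin{lemma}\label{lem:const}
The following hold in every run.
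\begin{itemize}
\item[{\rm(1)}] If $f$ is a table field, and the field $f$ of an object
of site $h$ has site $h'$, then $\entry{h}{f}{h'}$ is an entry of the
program.
\item[{\rm(2)}] The content of $[h,f]$ changes only by becoming $\nul$,
or by a statement $x.f:=y$ executed when $x$ and $\overline h$ hold the
same object.
\end{itemize}
\end{lemma}
\begin{proof}
Point (1) holds because each variable $\overline h$ is always $\nul$ or
of site $h$. For (2), the only other statement that could matter is
$\overline h:=\new h$. In the dynamic semantics it makes $[h,f]$ equal
to $\nul$. In the static semantics only its first execution changes
$\overline h$. Until then no location holds the object of site $h$, so
the fields of this object are still $\nul$.
\end{proof}

\subsection{Controllers}

We shall impose an order on the execution of a program $\Delta$, called
the \emph{client}. The client reads, but never assigns, a set $\Sig$ of
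variables called \emph{signals}. A \emph{test} is a triple $(v,f,o)$,
where $v$ is a client variable or a signal, $f$ is a field and $o$ is a
constant. It is \emph{true} in a store if $v$ holds an object whose
field $f$ has site $o$.

\begin{definition}
A \emph{controller} $\cC$ for $\Delta$ consists of:
\begin{itemize}
\item[--] a finite directed graph $(Q,\to)$ of \emph{states}, with two
distinct states $\qin$ and $\qfin$;
\item[--] a finite nonempty set $\Tst$ of tests, and a set
$\tst(q)\subseteq\Tst$ for each state $q$, with
$\tst(\qin)=\varnothing$;
\item[--] a set $\out(q,s)$ of constants for each state $q$ and signal
$s$. \hfill$\Box$
\end{itemize}
\end{definition}

The intention is as follows. While the controller is in state $q$, a
signal $s$ may be set to a constant in $\out(q,s)$. The controller may
leave $q$ once each test in $\tst(q)$ has been seen to be true. The
statements of the client remain executable at all times.

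We now define a program $\Pi(\cC,\Delta)$ that implements this
intention. It consists of $\Delta$, the allocation statements of the
constants, and the three groups of statements below. All variables,
fields and constants introduced in these groups are new.

Put $m=|\Sig|+2|\Tst|$ and take variables $\ell_0,\dots,\ell_m$. For
each state $q$ take two constants $q^\uparrow$ and $q^\downarrow$.
Objects of these sites are called \emph{up tokens} and \emph{down
tokens}. For each test take a variable, which we denote by the same
letter as the test.

\medskip\noindent
\emph{{\rm(P1)} Signals and tests.} For each $z\in\Sig\cup\Tst$ take a
constant $\lo_z$, a table field $e_z$, and the statements
\[
z:=\overline{\lo_z},\qquad z:=\ell_m.e_z .
\]
For each test $t=(v,f,o)$ add the statement $t:=v.f$. The entries are
\[
\entry{q^\uparrow}{e_s}{h}\ \text{ for } h\in\out(q,s),
\qquad
\entry{q^\uparrow}{e_t}{o}\ \text{ for } t=(v,f,o)\notin\tst(q).
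\]
We call a signal $s$ \emph{idle} when it is $\nul$ or has site $\lo_s$.

\medskip\noindent
\emph{{\rm(P2)} Barriers.} A \emph{barrier} consists of a variable, a
constant and a direction. There is a barrier $(s,\lo_s,\downarrow)$ for
each signal $s$. There are two barriers, $(t,\lo_t,\uparrow)$ and
$(t,o,\downarrow)$, for each test $t=(v,f,o)$. Number the barriers
$1,\dots,m$ in any order. Let $z_j$ and $c_j$ be the variable and the
constant of barrier $j$. Take a field $k_j$ and the statements
\[
\begin{array}{lll}
\ell_{j-1}:=\overline{c_j}.k_j, \quad & \ell_j:=\overline{c_j}.k_j \quad
 & \text{for every barrier;}\\[2pt]
z_j.k_j:=\ell_{j-1}, & \overline{c_j}.k_j:=\ell_j
 & \text{if its direction is }\uparrow;\\[2pt]
\overline{c_j}.k_j:=\ell_{j-1}, & z_j.k_j:=\ell_j
 & \text{if its direction is }\downarrow.
\end{array}
\]

\noindent
\emph{{\rm(P3)} Ends.} Take table fields $\fld{up}$ and $\fld{down}$,
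and the statements
\[
\ell_0:=\overline{\qin^\uparrow},\qquad
\ell_m:=\ell_m.\fld{down},\qquad
\ell_0:=\ell_0.\fld{up}.
\]
The entries are $\entry{q^\uparrow}{\fld{down}}{q^\downarrow}$ for each
state $q$, and $\entry{q^\downarrow}{\fld{up}}{p^\uparrow}$ for each
edge $q\to p$.

\medskip
The \emph{goal} of $\Pi(\cC,\Delta)$ is the fact
$\fact{\ell_0,\qfin^\uparrow}$. The number of new fields depends only on
$|\Sig|$ and $|\Tst|$. The program can be produced from $\cC$ and
$\Delta$ in logarithmic space.

\subsection{The line}

The statements in (P2) move tokens along the \emph{line}
\[
\ell_0\ \rightleftarrows\ [c_1,k_1]\ \rightleftarrows\ \ell_1\
\rightleftarrows\ [c_2,k_2]\ \rightleftarrows\ \cdots\
\rightleftarrows\ [c_m,k_m]\ \rightleftarrows\ \ell_m .
\]
We number its \emph{positions} from $0$ to $2m$, so that $\ell_j$ is
position $2j$ and $[c_j,k_j]$ is position $2j-1$.

\begin{lemma}\label{lem:moves}
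Every position always holds $\nul$ or a token. A step of a run either
writes no token to the line, in which case it can only set positions to
$\nul$, or it writes exactly one position, in one of four ways:
\begin{itemize}
\item[--] a \emph{copy} gives it the token of an adjacent position;
\item[--] a \emph{start} gives position $0$ a token of site
$\qin^\uparrow$;
\item[--] a \emph{top turn} replaces a token of site $q^\uparrow$ at
position $2m$ by one of site $q^\downarrow$;
\item[--] a \emph{bottom turn} replaces a token of site $q^\downarrow$
at position $0$ by one of site $p^\uparrow$, where $q\to p$.
\end{itemize}
Moreover, $z_j$ has site $c_j$ at every copy from $2j-2$ to $2j-1$ if
barrier $j$ has direction $\uparrow$, and at every copy from $2j$ to
$2j-1$ if it has direction $\downarrow$.
\end{lemma}
\begin{proof}
We use induction on the length of the run. Only the statements in (P2)
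and (P3) assign some $\ell_j$ or write some field $k_j$. By
Lemma~\ref{lem:const}(2), the statements in (P2) act on the line as
copies, or write $\nul$, or have no effect. A store through $z_j$
reaches $[c_j,k_j]$ only when $z_j$ holds the object in
$\overline{c_j}$. By Lemma~\ref{lem:const}(1), the statements in (P3)
are starts or turns, or write $\nul$. Finally, allocating a constant can
only set positions to $\nul$.
\end{proof}

The next lemma extends Example~\ref{ex:swap} to the whole line.

\begin{lemma}\label{lem:order}
At no time is a down token at a smaller position than an up token.
\end{lemma}
\begin{proof}
This holds initially, and writing $\nul$ preserves it. So does writing
an up token at position $0$ or a down token at position $2m$. Suppose an
up token is copied from position $p$. No position $\le p$ held a down
token, so afterwards there is no down token below $p-1$ or below $p+1$.
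The case of a down token is symmetric.
\end{proof}

\subsection{From runs to paths}

\begin{theorem}\label{thm:sound}
Suppose that a run of $\Pi(\cC,\Delta)$ ends in the goal. Then there are
a path $\qin=q_0\to q_1\to\dots\to q_n=\qfin$ and times
$a_1<\dots<a_n$ of the run such that, for $1\le i<n$:
\begin{itemize}
\item[{\rm(S)}] at every time in $[a_i,a_{i+1}]$, each signal $s$ is
idle or has a site in $\out(q_i,s)$;
\item[{\rm(T)}] each test in $\tst(q_i)$ is true at some time in
$[a_i,a_{i+1})$.
\end{itemize}
\end{theorem}
\begin{proof}
We follow the final token backwards. Let $N$ be the last time, and put
$\pi(N)=0$. Suppose that $\pi(\tau)$ is defined and holds a token at
time $\tau$. If step $\tau$ is a start that writes $\pi(\tau)$, stop. If
it is a copy from a position $p$ to $\pi(\tau)$, put $\pi(\tau-1)=p$.
Otherwise put $\pi(\tau-1)=\pi(\tau)$. In the last two cases,
Lemma~\ref{lem:moves} shows that $\pi(\tau-1)$ holds a token at time
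$\tau-1$. The line is empty at time $0$, so the process stops at a
start. We call the token at position $\pi(\tau)$ at time $\tau$ the
\emph{thread}.

The site of the thread changes only at turns. It therefore takes the
successive values
\[
q_0^\uparrow,\ q_0^\downarrow,\ q_1^\uparrow,\ q_1^\downarrow,\ \dots,\
q_n^\uparrow
\]
for some path $\qin=q_0\to\dots\to q_n=\qfin$. Let $a_i$ be the time at
which it acquires the value $q_i^\uparrow$ in this sequence, and $b_i$
the time at which it acquires $q_i^\downarrow$. For $i<n$, the thread
goes from position $0$ to position $2m$ between $a_i$ and $b_i$. It
returns to position $0$ between $b_i$ and $a_{i+1}$. It moves only by
copies, one position at a time. Hence it crosses every barrier in both
directions.

\medskip\noindent
\emph{Claim 1. For $0\le i<n$, the variable $\ell_m$ holds no up token
at any time in $[b_i,a_{i+1})$.}

At these times the thread is a down token, so the claim follows from
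Lemma~\ref{lem:order}.

\medskip\noindent
\emph{Claim 2. For $1\le i<n$ and $\tau\in[a_i,b_i)$, every up token at
a position $\ge\pi(\tau)$ at time $\tau$ has site $q_i^\uparrow$.}

Step $a_i$ is a bottom turn. Just before it, position $0$ holds a down
token, so by Lemma~\ref{lem:order} the line contains no up token. Thus
at time $a_i$ the thread is the only up token.

Now let $a_i<\tau<b_i$, and let a position $p\ge\pi(\tau)$ hold an up
token at time $\tau$. If $p=\pi(\tau)$, this token is the thread. So
assume $p>\pi(\tau)$, which gives $p\ge\pi(\tau-1)$. If step $\tau$ does
not write $p$, the claim follows by induction. If it writes $p$, it is a
copy, because $p>0$ and a top turn produces a down token. Since it
writes only $p$, we have $\pi(\tau-1)=\pi(\tau)$. The source of the copy
is then at least $p-1\ge\pi(\tau-1)$, and induction applies again.

\medskip
The two claims show that, for $1\le i<n$,
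\[
\text{any up token held by $\ell_m$ at a time in $[a_i,a_{i+1})$ has
site $q_i^\uparrow$.}\eqno(*)
\]
Recall also that down tokens have no entries for the fields $e_z$.

We prove (S). Between $b_{i-1}$ and $a_i$ the thread crosses the barrier
$(s,\lo_s,\downarrow)$ downwards. At that moment $s$ has site $\lo_s$,
by Lemma~\ref{lem:moves}. The only assignments to $s$ are the two in
(P1). By Claim~1, both leave $s$ idle up to time $a_i$. From $a_i$ to
$a_{i+1}$, by $(*)$ and Lemma~\ref{lem:const}(1), they leave $s$ idle or
give it a site in $\out(q_i,s)$.

We prove (T). Let $t=(v,f,o)\in\tst(q_i)$. Between $a_i$ and $b_i$ the
thread crosses $(t,\lo_t,\uparrow)$ upwards, and then $t$ has site
$\lo_t$. Between $b_i$ and $a_{i+1}$ it crosses $(t,o,\downarrow)$
downwards, and then $t$ has site $o$. So some step between the two
crossings assigns an object of site $o$ to $t$. This step is not
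$t:=\overline{\lo_t}$. By $(*)$ it is not $t:=\ell_m.e_t$, since
$q_i^\uparrow$ has no entry for $e_t$. Hence it is $t:=v.f$, and the
test is true just before it.
\end{proof}

We call the interval $[a_i,a_{i+1}]$ the \emph{round} of $q_i$. The
theorem says nothing about the client's locations at time $a_1$. They
may hold the remains of earlier attempts, so each controller below
begins by initializing them.

\subsection{From paths to runs}

A \emph{controlled execution} along a path
$\qin=q_0\to\dots\to q_n=\qfin$ first allocates each constant once, and
then executes blocks numbered $1,\dots,n-1$. Block $i$ consists of
client statements other than allocations of constants, and of
\emph{settings} $s:=\overline h$ with $h\in\out(q_i,s)$. We require that
a signal be set in a block before it is read in that block, by a
statement or by a test. We also require that each test in $\tst(q_i)$ be
true at some point of block $i$.

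\begin{theorem}\label{thm:converse}
If a controlled execution exists, then $\Pi(\cC,\Delta)$ has a run at
the end of which $\ell_0$ and $\overline{\qfin^\uparrow}$ hold the same
object. In particular, the goal is realizable.
\end{theorem}
\begin{proof}
Allocate each constant once, so that there is exactly one object of each
constant site. Execute $\ell_0:=\overline{\qin^\uparrow}$. Let block $0$
be empty. For $i=0,\dots,n-1$ do the following, executing each required
entry just before it is read.
\begin{itemize}
\item[1.] Execute $t:=\overline{\lo_t}$ for every test $t$. Now
$z_j$ holds the object in $\overline{c_j}$ for every barrier of
direction $\uparrow$. Copy the token from $\ell_0$ to $\ell_m$.
\item[2.] Execute block $i$, replacing each setting $s:=\overline h$ by
$\entry{q_i^\uparrow}{e_s}{h}$ followed by $s:=\ell_m.e_s$. For each
$t=(v,f,o)\in\tst(q_i)$, execute $t:=v.f$ at a point where the test is
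true. For every other test execute $t:=\ell_m.e_t$.
\item[3.] Execute $s:=\overline{\lo_s}$ for every signal $s$. Now
$z_j$ holds the object in $\overline{c_j}$ for every barrier of
direction $\downarrow$. Perform a top turn, copy the token to $\ell_0$,
and perform a bottom turn to $q_{i+1}^\uparrow$.
\end{itemize}
Apart from the signals, the added statements write only new variables
and new fields. They do not affect the execution of the blocks.
\end{proof}

\section{The complexity of precise analysis}\label{sec:complexity}

In both reductions, the bits $0$ and $1$ are also used as constants.
When we describe a state, the sets of outputs and tests that we do not
mention are empty.

\subsection{Static allocation}

A \emph{Boolean machine} has variables $X_1,\dots,X_N$, initially $0$,
and a finite directed graph with an initial and a final node. Each node
is labelled by an assignment $X_j:=c$ or by a guard $X_j=c$, where
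$c\in\{0,1\}$. The machine \emph{accepts} if all the guards succeed
along some path from the initial to the final node. Acceptance is
$\PSPACE$-hard under logarithmic-space reductions. Indeed, to simulate a
polynomial-space Turing machine one keeps its tape in the variables and
its state and head position in the graph.

\begin{theorem}\label{thm:static}
In the static semantics, the precise flow-insensitive points-to problem
is $\PSPACE$-complete. It is $\PSPACE$-hard over a fixed set of fields.
\end{theorem}
\begin{proof}
A store has polynomial size, so a run can be guessed step by step in
polynomial space. Membership follows from Savitch's theorem.

For hardness, take a Boolean machine and constants $M_1,\dots,M_N$.
There are three signals $w_0,w_1,r$, and two tests
$t_c=(r,\fld{bit},c)$ for $c\in\{0,1\}$. The client is
\[
\Delta=\{\,w_0.\fld{bit}:=\overline 0,\quad
w_1.\fld{bit}:=\overline 1\,\}.
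\]
An assignment $X_j:=c$ becomes a state $q$ with
$\out(q,w_c)=\out(q,r)=\{M_j\}$ and $\tst(q)=\{t_c\}$. A guard $X_j=c$
becomes a state $q$ with $\out(q,r)=\{M_j\}$ and $\tst(q)=\{t_c\}$. The
controller goes from $\qin$ through a prologue
$X_1:=0,\dots,X_N:=0$ to the initial node of the machine. It then
follows the graph of the machine, and has an edge from the final node to
$\qfin$. The signals and tests are fixed, hence so is the set of fields.

An accepting path gives a controlled execution. In the block of
$X_j:=c$, set $w_c$ and $r$ to $M_j$ and execute
$w_c.\fld{bit}:=\overline c$. In the block of a guard on $X_j$, set $r$
to $M_j$. By Theorem~\ref{thm:converse} the goal is realizable.

Conversely, suppose that the goal is realizable, and take the path and
the rounds given by Theorem~\ref{thm:sound}. The signals $w_0,w_1$ never
have site $\lo_r$, so the field $\fld{bit}$ of the object $\lo_r$ is
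always $\nul$. By (S) and (T), in a round with $\out(q,r)=\{M_j\}$ and
test $t_c$, the field $M_j.\fld{bit}$ therefore has site $c$ at some
time.

We claim that, at the end of each round, $M_j.\fld{bit}$ is $\nul$ or
has as its site the value last assigned to $X_j$ on the path, if there
is one. By (S), the round of a guard writes no field $M_l.\fld{bit}$.
The round of $X_j:=c$ can write only $M_j.\fld{bit}$ among these fields,
and only with $\nul$ or the object $c$. This field has site $c$ at some
time in the round, so at the end it is $\nul$ or has site $c$. This
proves the claim.

After the prologue every variable has been assigned. In the round of a
guard $X_j=c$, the field $M_j.\fld{bit}$ does not change and has site
$c$. By the claim, the guard succeeds. So the machine accepts.
\end{proof}

\subsection{Dynamic allocation}

\subsubsection{Two-head machines}

A \emph{two-head machine} has heads $A$ and $B$, both initially at
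position $0$ of a word $w_0w_1\cdots\in\{0,1\}^\omega$, and a finite
directed graph with an initial and a final node. Each node is labelled
by ``advance $H$'' or by a guard ``$H$ reads $c$'', where
$H\in\{A,B\}$ and $c\in\{0,1\}$. The machine is \emph{nonempty} if, for
some word, all the guards succeed along some path from the initial to
the final node.

Nonemptiness is $\Sigma^0_1$-hard, by the standard reduction from Post's
correspondence problem (cf.\ \cite{ros66}). Given pairs of words
$(g_i,g'_i)_{1\le i\le k}$, encode a sequence of indices $i_1,\dots,i_r$
by the prefix $1^{i_1}0\cdots1^{i_r}00$. The machine keeps one bounded
buffer for each head in its graph. When the buffer of $A$ is empty, $A$
may read its next index $i$ and load $g_i$. The head $B$ does the same
with $g'_i$. Equal first letters of the two buffers may be cancelled.
Each head stops at the terminating $0$. The machine accepts when both
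heads have stopped, after at least one index, and both buffers are
empty.

\subsubsection{Registers}

The word will be stored in a linked list, and the heads in
\emph{registers}. Take constants $A,B,C,D$, which name the registers,
and constants $\beta_1,\beta_2$, whose objects we call \emph{blanks}.
Take also a site $\mathit{node}$, which is not a constant and whose
objects we call \emph{cells}. Let $Z$ be the set of variables
$\{y,x_C,x_D,u_A,u_B\}$. The signals are $s_{\fld{sym}}$ and $s_z$ for
$z\in Z$. The client consists of the following statements:
\[
\begin{array}{llll}
y:=\new\mathit{node},\ \ & y.\fld{next}:=x_D,\ \ &
 y.\fld{sym}:=s_{\fld{sym}};\ \ & \\[3pt]
x_R:=\overline R.\fld{val}, & x_R:=\overline{\beta_1}, &
 \overline R.\fld{val}:=\overline{\beta_2}
 & \text{for } R\in\{A,B,C,D\};\\[3pt]
u_H:=x_H.\fld{next}, & u_H:=\overline{\beta_1} &
 & \text{for } H\in\{A,B\};\\[3pt]
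s_z.\fld{val}:=z & & & \text{for } z\in Z;\\[3pt]
\entry{\beta_1}{\fld{id}}{\beta_1}, &
\entry{\beta_2}{\fld{id}}{\beta_2}. & &
\end{array}
\]
The tests are $(x_R,\fld{id},\beta_1)$, $(x_R,\fld{id},\beta_2)$,
$(u_H,\fld{id},\beta_1)$ and $(x_H,\fld{sym},c)$, for all $R$, $H$ and
bits $c$. Since $\fld{id}$ is a table field, a test
$(v,\fld{id},\beta_i)$ can be true only when $v$ has site $\beta_i$.

The variables $y,x_R,u_H$ and the fields $\fld{val},\fld{next}$ hold
only $\nul$, blanks and cells. The fields $\fld{next}$ and $\fld{sym}$
are written only through $y$, so they are $\nul$ in every object that is
not a cell.

A location is \emph{void} if it holds $\nul$ or a blank. Let $v$ be a
cell or $\nul$. A location \emph{fits} $v$ if it is void or holds $v$.
The register $R$ fits $v$ if both $[R,\fld{val}]$ and $x_R$ fit $v$, and
it is void if both are void. We cannot force a register to receive a
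value, and we cannot prevent it from losing one. It will be enough that
it never holds a \emph{wrong} value.

The controller is assembled from three pieces:
\begin{itemize}
\item[--] $\mathrm{copy}(z,R)$ is one state $q$ with
$\out(q,s_z)=\{R\}$;
\item[--] $\mathrm{sync}(R)$ is one state with the test
$(x_R,\fld{id},\beta_1)$;
\item[--] $\mathrm{wipe}(R)$ is $\mathrm{sync}(R)$ followed by one state
with the test $(x_R,\fld{id},\beta_2)$.
\end{itemize}
A round is \emph{closed for $R$} if its state does not output $R$ on any
signal.

\begin{lemma}\label{lem:reg}
The rounds given by Theorem~\ref{thm:sound} have the following
properties.
\begin{itemize}
\item[{\rm(1)}] If $R$ fits $v$ at some time in a round that is closed
for $R$, then it fits $v$ for the rest of that round.
\item[{\rm(2)}] If $R$ is void at the start of $\mathrm{copy}(z,R)$, and
$z$ fits $v$ throughout that round, then $R$ fits $v$ at its end.
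\item[{\rm(3)}] At the end of $\mathrm{sync}(R)$, the register $R$ fits
some $v$.
\item[{\rm(4)}] At the end of $\mathrm{wipe}(R)$, the register $R$ is
void.
\end{itemize}
\end{lemma}
\begin{proof}
The variable $x_R$ receives only void values and the content of
$[R,\fld{val}]$. By Lemma~\ref{lem:const}(2), the location
$[R,\fld{val}]$ receives only void values and the content of a variable
$z$ for which $s_z$ has site $R$. By (S), the latter does not happen in
a round closed for $R$. In the round of $\mathrm{copy}(z,R)$ it happens
only for that $z$. This gives (1) and (2).

For (3), by (T) there is a time in the round at which $x_R$ is a blank.
Let $v$ be the content of $[R,\fld{val}]$ at that time if this is a
cell, and $\nul$ otherwise. Then $R$ fits $v$, and (1) applies.

For (4), by (T) the variable $x_R$ has site $\beta_1$ at some time in
the first round, and site $\beta_2$ at a later time in the second. In
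between, it receives an object of site $\beta_2$. Only
$x_R:=\overline R.\fld{val}$ can do this. Immediately after that step
$R$ is void, that is, it fits $\nul$. Both rounds are closed for $R$, so
(1) applies.
\end{proof}

\subsubsection{The reduction}

\begin{theorem}\label{thm:dynamic}
In the dynamic semantics, the precise flow-insensitive points-to problem
is $\Sigma^0_1$-complete, and hence undecidable. This holds over a fixed
set of fields.
\end{theorem}
\begin{proof}
Runs can be enumerated, so the problem is in $\Sigma^0_1$.

For hardness, take a two-head machine and the client defined above. Let
$\mathrm{build}$ be a state $q$ with $\out(q,s_y)=\{D\}$ and
$\out(q,s_{\fld{sym}})=\{0,1\}$. The controller goes from $\qin$ through
the prologue
\[
\mathrm{build};\ \mathrm{sync}(D);\ \mathrm{wipe}(A);\
\mathrm{copy}(x_D,A);\ \mathrm{wipe}(B);\ \mathrm{copy}(x_D,B);\
\mathrm{wipe}(D)
\]
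to the initial node of the machine. It then follows the graph of the
machine, and goes from the final node to $\qfin$. A guard ``$H$ reads
$c$'' becomes one state with the test $(x_H,\fld{sym},c)$. A node
``advance $H$'' becomes one state with the test
$(u_H,\fld{id},\beta_1)$, followed by
\[
\mathrm{wipe}(C);\ \mathrm{copy}(u_H,C);\ \mathrm{wipe}(H);\
\mathrm{copy}(x_C,H).
\]
The client, the signals and the tests are fixed, hence so is the set of
fields. We show that the goal is realizable if and only if the machine
is nonempty.

\medskip\noindent
($\Leftarrow$) Take a word $w$ and an accepting path on which the heads
stay within positions $0,\dots,N$. We describe a controlled execution.

In the block of $\mathrm{build}$, execute the two entries for $\fld{id}$
and set $s_y$ to $D$. Then, for $i=N,\dots,0$, set $s_{\fld{sym}}$ to
$w_i$ and execute
\[
y:=\new\mathit{node};\quad y.\fld{sym}:=s_{\fld{sym}};\quad
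y.\fld{next}:=x_D;\quad s_y.\fld{val}:=y;\quad
x_D:=\overline D.\fld{val}.
\]
This builds a list of cells that spells $w_0\cdots w_N$, and leaves its
first cell in $[D,\fld{val}]$ and in $x_D$. The other blocks are as
follows.
\begin{itemize}
\item[--] For $\mathrm{sync}(R)$, execute $x_R:=\overline{\beta_1}$ and
then $x_R:=\overline R.\fld{val}$.
\item[--] For the second state of $\mathrm{wipe}(R)$, execute
$\overline R.\fld{val}:=\overline{\beta_2}$ and then
$x_R:=\overline R.\fld{val}$.
\item[--] For $\mathrm{copy}(z,R)$, set $s_z$ to $R$, and execute
$s_z.\fld{val}:=z$ and then $x_R:=\overline R.\fld{val}$.
\item[--] For the first state of ``advance $H$'', execute
$u_H:=\overline{\beta_1}$ and then $u_H:=x_H.\fld{next}$.
\item[--] For a guard, execute nothing.
\end{itemize}
Before each node of the machine, $x_A$ and $x_B$ hold the cells at the
positions of the two heads. Every test is true at some point of its
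block. By Theorem~\ref{thm:converse} the goal is realizable.

\medskip\noindent
($\Rightarrow$) Take the path and the rounds given by
Theorem~\ref{thm:sound}. Let $\theta$ be the time at which the prologue
ends. By Lemma~\ref{lem:reg}(3), after $\mathrm{sync}(D)$ the register
$D$ fits some $v_0$. The other parts of that lemma show that, at time
$\theta$, both $A$ and $B$ fit $v_0$, and $D$ is void.

All later rounds are closed for $D$, so $x_D$ stays void. By (S), the
signal $s_{\fld{sym}}$ is idle in all later rounds. Consequently,
\[
\begin{array}{l}
\text{from $\theta$ to the end of the last round, no cell is written to
a field $\fld{next}$,}\\
\text{and no object of site $0$ or $1$ is written to a field
$\fld{sym}$.}
\end{array}\eqno(**)
\]
Define $v_1,v_2,\dots$ and a word $w$ from the store at time $\theta$.
If $v_i$ and $v_i.\fld{next}$ are cells, let $v_{i+1}=v_i.\fld{next}$.
Otherwise let $v_{i+1}=\nul$. If $v_i$ is a cell and $v_i.\fld{sym}$ has
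site $1$, let $w_i=1$. Otherwise let $w_i=0$. The $v_i$ need not be
distinct.

We show, by induction along the path of the machine, that every guard
succeeds on $w$, and that before each node the register $H$ fits $v_i$,
where $i$ is the current position of the head $H$. The latter holds at
time $\theta$.

Consider a guard ``$H$ reads $c$''. Its round is closed for all
registers, so the invariant is preserved. By (T), at some time
$x_H.\fld{sym}$ has site $c$. Then $x_H$ is a cell, and so it is $v_i$.
By $(**)$, the field $v_i.\fld{sym}$ already had site $c$ at time
$\theta$. Hence $w_i=c$.

Consider a node ``advance $H$''. Its rounds up to and including
$\mathrm{copy}(u_H,C)$ are closed for $H$, so $x_H$ fits $v_i$
throughout them. By $(**)$, whenever $u_H:=x_H.\fld{next}$ is executed
in these rounds, it leaves $u_H$ fitting $v_{i+1}$. The other assignment
to $u_H$ leaves it void. By (T), $u_H$ is void at some time in the first
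of these rounds. From then until the end of $\mathrm{copy}(u_H,C)$ it
therefore fits $v_{i+1}$. By Lemma~\ref{lem:reg}(4) and (2), the
register $C$ fits $v_{i+1}$ after this copy. The remaining rounds of the
node are closed for $C$. By the same two parts of the lemma, $H$ fits
$v_{i+1}$ after $\mathrm{copy}(x_C,H)$. All the rounds of the node are
closed for the register of the other head.

Thus the path is accepting on $w$, and the machine is nonempty.
\end{proof}

Both theorems also hold for the \emph{may-alias} problem, which asks
whether two given variables can hold the same object. The upper bounds
are proved in the same way. For the lower bounds, ask about $\ell_0$ and
$\overline{\qfin^\uparrow}$. If they hold the same object then the goal
holds, and the converse direction is given by
Theorem~\ref{thm:converse}.

\section{Completeness of flow-insensitive analyses}\label{sec:complete}

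In the flow-sensitive problem, the statements label the edges of a
graph, and only the sequences that label paths from its entry are runs.

\begin{corollary}
The precise flow-sensitive and flow-insensitive points-to problems
reduce to each other: in logarithmic space in the static semantics, and
by computable many-one reductions in the dynamic semantics.
\end{corollary}
\begin{proof}
The flow-insensitive problem is the case of a graph with one node.
Conversely, the flow-sensitive problem is in $\PSPACE$ in the static
semantics and in $\Sigma^0_1$ in the dynamic one. Now apply
Theorems~\ref{thm:static} and~\ref{thm:dynamic}.
\end{proof}

Blackshear et al.\ \cite{bcss11} found no gap between Andersen's
analysis and the precise one on their benchmarks. In general, the
absence of a gap is as hard to recognize as realizability itself. Say
that Andersen's analysis is \emph{precise on} a program if every fact
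$\fact{x,h}$ that it derives is realizable.

\begin{corollary}
Deciding whether Andersen's analysis is precise on a given program is
$\PSPACE$-complete in the static semantics and $\Sigma^0_1$-complete in
the dynamic semantics.
\end{corollary}
\begin{proof}
For the upper bounds, check each derived fact.

For the lower bounds, let $\Pi$ be a program produced by one of the two
reductions. If Andersen's analysis does not derive its goal, then the
goal is not realizable, and we output the program of
Example~\ref{ex:swap}. Otherwise take a new variable $g$ and new fields
$\fld{fin}$ and $\fld{any}$. Let $\Pi'$ be $\Pi$ together with
\[
\entry{\qfin^\uparrow}{\fld{fin}}{\qfin^\uparrow},\qquad
g:=\ell_0.\fld{fin},\qquad g.\fld{any}:=x,\qquad x:=g.\fld{any},
\]
where $x$ ranges over all variables, including $g$.

Suppose that the goal is realizable in $\Pi$. Then the simulated machine
has an accepting path, so the run of Theorem~\ref{thm:converse} exists.
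Extend it by the first two new statements, which make $g$ non-null. For
any statement $x':=\new h$ of $\Pi$ and any variable $x$, the
continuation
\[
x':=\new h;\quad g.\fld{any}:=x';\quad x:=g.\fld{any}
\]
realizes $\fact{x,h}$. Hence Andersen's analysis is precise on $\Pi'$.

Suppose that the goal is not realizable in $\Pi$. In a run of $\Pi'$,
the variable $g$ stays $\nul$ until the goal first holds. Up to that
point the new statements change no location used by $\Pi$, and they can
be deleted. So the goal is not realizable in $\Pi'$ either. Since
Andersen's analysis derives it, the analysis is not precise on $\Pi'$.
\end{proof}

Finally, we return to the complete shell of Lemma~\ref{lem:shell}. An
\emph{effective, terminating refinement} is an algorithm that produces,
for each program, a domain $\rho$ that refines $\rho_{\mathrm{pt}}$ and
has no infinite ascending chain. It must supply a representation of
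$\rho(\{\sigma_0\})$ and procedures that compute joins, test equality,
compute $\rho\circ\post_s$ for each statement $s$, and decide whether an
element of $\rho$ meets a given fact.

\begin{corollary}
In the dynamic semantics, every effective, terminating refinement
produces, for some program, a domain that is not complete for the
statements of that program.
\end{corollary}
\begin{proof}
Suppose that the domain $\rho$ is always complete. The set
$\mathit{Reach}$ of reachable stores is the least fixpoint of
$X\mapsto\{\sigma_0\}\cup\bigcup_s\post_s(X)$, and $\rho$ is complete
for this map. Abstract iteration therefore terminates with
$\rho(\mathit{Reach})$. For a fact $F$ we have $\neg F\in\rho$, so
$\rho(\mathit{Reach})$ meets $F$ exactly when $\mathit{Reach}$ does.
This decides realizability, contradicting Theorem~\ref{thm:dynamic}.
\end{proof}

\section{Conclusion}

For programs with fields, discarding the control-flow graph does not
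lower the complexity of precise points-to analysis. An assignment
destroys the previous content of its target, and this is enough to
rebuild any control-flow graph inside the store. The tractability of
Andersen's analysis comes from its second approximation, which forgets
the facts that hold together, and no effective, terminating refinement
recovers all of that information.

The scalar case remains open. There each cell holds one pointer, and the
basic statements are $x:=\&y$, $x:=y$, $x:={*y}$ and ${*x}:=y$. Our
construction uses distinct fields so that a statement applied to the
wrong kind of object reads $\nul$, or writes a location that is never
read. We do not know how to obtain this effect with scalar cells. It
would also be interesting to find the least number of fields for which
Theorems~\ref{thm:static} and~\ref{thm:dynamic} hold, and to identify
classes of programs, beyond the well-typed ones of \cite{cha03}, on
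which the precise problem is tractable.

\end{document}
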